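\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\vlow}{\underline v}

\begin{document}
\title{\textbf{Manipulable Signals beyond Markov Equilibrium}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ekmekci, Gorno, Maestri, Sun and Wei (2022) show that a stopping game with a manipulable performance signal has a unique smooth Markov equilibrium. We ask whether it is the only equilibrium of the game. Smoothness can always be dropped, and it is enough that one player behave in a Markov way. If either player is sufficiently impatient, the equilibrium is unique among all Nash equilibria. In general it is not. Whenever the Markov equilibrium involves manipulation and stopping frictions are small enough, it lies strictly inside a continuum of equilibria that both strategic players rank in the same order. Manipulation can also be self-fulfilling when the Markov equilibrium has none. Despite this multiplicity, the principal's failure to benefit from very precise signals, or from patience, extends to every equilibrium.
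\end{abstract}

\section{Introduction}

An investor who finances a startup learns about its quality from reports that the startup can inflate. How long she should wait before withdrawing depends on how much inflation she expects. How much the startup inflates depends, in turn, on when it expects her to withdraw. Ekmekci, Gorno, Maestri, Sun and Wei (2022), henceforth EGMSW, model this interaction as a continuous-time stopping game. Their main theorem gives a unique equilibrium among those in which both strategies depend only on the current belief, the agent's policy is Lipschitz, and the value functions are smooth. We call this equilibrium the \emph{benchmark}. The theorem leaves open whether there are non-smooth or history-dependent equilibria.

We study the same game without these restrictions. Our first result holds for all parameters. If the principal's decision is a right-continuous function of her belief, or if the belief is a strong Markov process, then the equilibrium is the benchmark. In particular, the non-smooth Markovian equilibria that EGMSW set aside do not exist.

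Our second result removes the Markov restriction altogether. The benchmark is the only Nash equilibrium if the principal is sufficiently impatient. It is also the only one under an explicit inequality that holds when the agent is impatient, the signal is noisy, or stopping opportunities are rare.

Our third result shows that uniqueness for all parameters is false. Suppose that the benchmark involves manipulation and that stopping opportunities are frequent enough. Then at every prior there is a continuum of equilibria. Some are strictly better than the benchmark for both the principal and the manipulating agent, and some are strictly worse. They use no randomization device. The principal moves her termination cutoff after each run of good performance, and the anticipated move changes the informativeness of the signal by just enough to justify the current cutoff. A second construction gives equilibria with manipulation at parameters where the benchmark has none.

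Finally, we show that the two ``no useful information'' limits of EGMSW hold uniformly over all equilibria. We do not determine the exact boundary between uniqueness and multiplicity.

\medskip
\noindent\textbf{Related Literature.}
The closest work is EGMSW, whose construction of the benchmark we take as given. For games between one long-lived player and myopic opponents, Faingold and Sannikov (2011) give conditions under which the sequential equilibrium is unique and Markov. In a related class of games, Bohren (2024) shows that the public equilibrium payoffs form the convex hull of the Markov equilibrium payoffs. Theorem~\ref{t:mult} shows that neither conclusion carries over to the present game, where the uninformed player looks ahead.

Bodnariu and Lindensj\"o (2023) construct a threshold equilibrium in a controller-stopper game with a hidden type and verify it against general deviations. Ekmekci and Maestri (2022) obtain a no-information result for patient players in discrete time, which is the closest antecedent of Theorem~\ref{t:limit} besides EGMSW.

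Several of our tools are standard. The martingale description of incentives follows Sannikov (2008). Lemma~\ref{l:comp} adapts the comparison idea of Faingold and Sannikov, using the linearization familiar from backward stochastic differential equations (El Karoui, Peng and Quenez, 1997). Lemma~\ref{l:paste} is a form of self-generation (Abreu, Pearce and Stacchetti, 1990). That a stable root of a forward-looking system produces indeterminacy is familiar from Blanchard and Kahn (1980).

\section{Model}

\subsection{Players and information}
An agent (he) privately knows whether he is investible ($I$) or noninvestible ($NI$). A principal (she) assigns prior probability $p_0\in(0,1)$ to $NI$. Both observe a signal $X$ with volatility $\sigma>0$. Its drift is $\mu>0$ under $I$ and $\mu\alpha_t$ under $NI$, where $\alpha_t\in[0,1]$ is a hidden mimicking intensity. Only the noninvestible type acts, and ``the agent'' refers to him. We write $\psi=\mu/\sigma$, and $p_t$ for the posterior probability of $NI$.

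Opportunities to terminate arrive at Poisson rate $\lambda>0$. The principal uses an opportunity at time $t$ with probability $\beta_t$. The termination time is $T$.

\subsection{Strategies and payoffs}
Strategies $\alpha$ and $\beta$ are arbitrary $[0,1]$-valued processes, progressively measurable in the filtration of $X$. The agent's strategy determines the law of $X$ through Girsanov's theorem.\footnote{Private information adds nothing. Payoffs depend on the agent's strategy only through its conditional expectation given the signal history, and on the principal's only through the hazard rate of termination given that history. EGMSW let $\alpha$ be adapted to the noise. Strategies that are piecewise constant in time are available in both formulations and approximate any deviation, so their equilibria project onto ours. The equilibria we construct are given by strong solutions, and are thus also equilibria in their sense.}
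The payoffs of the agent and the principal are
\[
\E\Big[\int_0^T r_1e^{-r_1t}\,[u+(1-\alpha_t)c]\,dt\;\Big|\;NI\Big]
\qquad\text{and}\qquad \E\big[e^{-r_2T}w_\theta\big],
\]
where $\theta$ is the type, $r_1,r_2,u,c>0$, and $w_I<0<w_{NI}$.

\section{Equilibrium Characterization}

\subsection{Equilibrium Concept}
An \textbf{equilibrium} is a Nash equilibrium of this game. We identify strategies that agree $dt\otimes d\mathbb P$-almost everywhere, and statements about $\alpha_t$ and $\beta_t$ are meant in this sense. The signal has full support, so every equilibrium is sequentially rational (Lemma~\ref{l:ic}).

Define
\begin{align*}
\varrho_\infty&:=\frac{c}{4(u+c)}\Big(1+\sqrt{1+8r_1/\psi^2}\Big),\\
\varrho&:=\varrho_\infty+\frac{c\,r_1}{4(u+c)\lambda}\Big(\sqrt{1+8r_1/\psi^2}+\sqrt{1+8(r_1+\lambda)/\psi^2}\Big).
\end{align*}
The number $\varrho$ is the ratio of the marginal cost of mimicking to its largest marginal benefit, when the principal uses a cutoff and expects no mimicking. It decreases to $\varrho_\infty$ as $\lambda\to\infty$.

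Theorem 1 of EGMSW states that there is a unique smooth Markov equilibrium, our \textbf{benchmark}. In it the principal terminates when $p_t$ exceeds a cutoff $p^*$. If $\varrho\ge1$ (their condition $r_1\ge r^*$), the agent never mimics. If $\varrho<1$, his intensity is hump-shaped in the belief and peaks at $p^*$.

\subsection{Uniqueness}

\begin{theorem}\label{t:markov}
For all parameters, an equilibrium is the benchmark if either of the following holds:
\begin{enumerate}
\item $\beta_t$ is a right-continuous function of $p_t$;
\item conditional on $NI$, the belief is a time-homogeneous strong Markov process in the public filtration.
\end{enumerate}
\end{theorem}

Part 1 places no restriction on the agent, and Part 2 places none on the principal. EGMSW call an equilibrium Markovian if both policies are right-continuous and piecewise Lipschitz. Part 1 therefore removes the smoothness hypothesis from their theorem.

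\begin{theorem}\label{t:unique}
The benchmark is the only equilibrium, at every prior, if either of the following holds:
\begin{enumerate}
\item $\varrho\ge5$;
\item $r_2\ge\bar r_2$, where $\bar r_2<\infty$ depends only on $(r_1,\lambda,\psi,u,c)$.
\end{enumerate}
\end{theorem}

Part 1 applies to every $r_2$ when $r_1$ is large, $\psi$ is small, or $\lambda$ is small. If $\varrho_\infty\ge5$, it applies to every $r_2$ and every $\lambda$. Part 2 allows any amount of manipulation in the benchmark.

To prove both parts, we consider the smallest band of beliefs outside which the principal behaves as in the benchmark. The width of the band bounds how far the agent's value can stray from the benchmark. This bounds the change in the flow of information, and hence in the principal's value of waiting. Under either condition, the last change is too small to sustain a band of positive width.

\section{Multiplicity with Small Frictions}

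The benchmark involves manipulation for large $\lambda$ exactly when $\varrho_\infty<1$, that is, when $r_1<\psi^2(1+u/c)(1+2u/c)$. Uniqueness fails throughout this range, and also somewhat beyond it.

\begin{theorem}\label{t:mult}
Fix all parameters other than $\lambda$ and $p_0$. For every sufficiently large $\lambda$, the following hold at every prior.
\begin{enumerate}
\item If $\varrho_\infty<1$, there is a family of equilibria indexed by $\varepsilon$ in an open interval around $0$, where $\varepsilon=0$ is the benchmark. The payoffs of the principal and of the noninvestible agent are both continuous and strictly increasing in $\varepsilon$. For $\varepsilon\neq0$, the principal uses a sequence of cutoffs that lie alternately above and below $p^*$ and converge to it.
\item If $1<\varrho_\infty\le1.05$, the benchmark has no mimicking, but there is another equilibrium in which the agent mimics with positive probability.
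\end{enumerate}
\end{theorem}

The mechanism is a ratchet. Suppose that the current cutoff is more lenient than $p^*$, but a run of good performance will be followed by a stricter one. Good performance is then worth less to the agent, so he mimics less. The signal becomes more informative, which justifies the principal's leniency. The stricter cutoff that follows is justified in the opposite way. Good performance will now be rewarded with leniency, so the agent mimics more and waiting is less valuable.

Part 2 shows that the constant $5$ in Theorem~\ref{t:unique} cannot be replaced by $1.05$. In particular, full separation in the benchmark does not imply uniqueness.

\subsection*{Explanation of the Proof}
We join local solutions of the benchmark's differential equations. Values must match where two solutions meet, but derivatives need not, because a switch is not immediately reversed. For Part 1, matching defines a map of the plane that sends each regime to the next, and the benchmark is a fixed point of this map. Let $\Theta_i$ be the $i$-th cutoff, expressed in odds, and let $\Theta^*$ be the benchmark's. In the limit $\lambda\to\infty$, the linearized map reduces to
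\[
\omega(\Theta_i-\Theta^*)+(1-\omega)(\Theta_{i+1}-\Theta^*)=0.
\]
The weight $\omega>0$ is small when a short run of good performance triggers the switch. If $\omega<1/2$, deviations from the benchmark alternate in sign and shrink. We show that for large finite $\lambda$ the fixed point is a saddle. Each nearby point of its stable manifold gives an exact equilibrium.

\section{Information in the Limit}

Without any signal, the principal's payoff would be
\[
\underline W(p_0)=\frac{\lambda}{r_2+\lambda}\max\{0,\;p_0w_{NI}+(1-p_0)w_I\}.
\]
EGMSW show that her benchmark payoff approaches this value in two limits. In the first, $\psi\to\infty$ with $\lambda>r_1c/u$. In the second, both players become patient at comparable rates. By Theorem~\ref{t:mult} she can sometimes do better than the benchmark, but the gain vanishes in both limits.

\begin{theorem}\label{t:limit}
Fix $u,c,w_I,w_{NI}$. Take a sequence of the other parameters along which $r_1/\psi^2\to0$, the ratio $r_1/r_2$ is bounded, and $\limsup r_1/\lambda<u/c$. Then the difference between the principal's payoff and $\underline W(p_0)$ tends to zero, uniformly over all priors and all equilibria.
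\end{theorem}

\section{Concluding Remarks}

In the uniqueness theorem of EGMSW, smoothness is dispensable, while the Markov restriction is dispensable for some parameters and essential for others. When frictions are small, the principal can gain from history-dependent standards without any power to commit.

Some questions remain. Our thresholds for $r_2$ and $\lambda$ are not explicit, and the constants $1.05$ and $5$ are not optimized. For large $\lambda$, we do not settle the cases $\varrho_\infty=1$ and $1.05<\varrho_\infty<5$. Nor do we identify the principal's best equilibrium.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Abreu, D., D. Pearce and E. Stacchetti (1990). Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica} 58, 1041--1063.

Blanchard, O. and C. Kahn (1980). The solution of linear difference models under rational expectations. \emph{Econometrica} 48, 1305--1311.

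Bodnariu, A. and K. Lindensj\"o (2023). A controller-stopper-game with hidden controller type. arXiv:2307.01623.

Bohren, J. A. (2024). Persistence in a dynamic moral hazard game. \emph{Theoretical Economics} 19, 449--498.

Ekmekci, M., L. Gorno, L. Maestri, J. Sun and D. Wei (2022). Learning from manipulable signals. \emph{American Economic Review} 112, 3995--4040. Our references to statements and definitions follow arXiv:2007.08762.

Ekmekci, M. and L. Maestri (2022). Wait or act now? Learning dynamics in stopping games. \emph{Journal of Economic Theory}, article 105541.

El Karoui, N., S. Peng and M.-C. Quenez (1997). Backward stochastic differential equations in finance. \emph{Mathematical Finance} 7, 1--71.

Faingold, E. and Y. Sannikov (2011). Reputation in continuous-time games. \emph{Econometrica} 79, 773--876.

Katok, A. and B. Hasselblatt (1995). \emph{Introduction to the Modern Theory of Dynamical Systems}. Cambridge University Press.

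Sannikov, Y. (2008). A continuous-time version of the principal-agent problem. \emph{Review of Economic Studies} 75, 957--984.
\par}

\appendix
\section{Appendix: Proofs}

\subsection{Preliminaries}
Rescaling time divides $r_1,r_2,\lambda$ by $\psi^2$, so we set $\psi=1$. From now on expectations are conditional on $NI$. Put
\[
\eta_t=1-\alpha_t,\quad k=r_1c,\quad \pi=\frac{\lambda}{r_2+\lambda},\quad
Z_t=\log\frac{p_tw_{NI}}{(1-p_t)|w_I|},\quad R(z)=1-e^{-z}.
\]
The process $Y_t=(\mu t-X_t)/\sigma$ is a Brownian motion under $I$, and $B_t=Y_t-\int_0^t\eta_s\,ds$ is one under $NI$. Bayes' rule gives
\[
dZ=\eta\,dY-\tfrac12\eta^2dt=\eta\,dB+\tfrac12\eta^2dt .
\]
Thus $\phi(Z)$ has drift $\eta^2\cG\phi(Z)$, where $\cG\phi=\frac12(\phi''+\phi')$, and $R(Z)$ is a martingale.

The likelihood ratio of $I$ to $NI$ is $e^{Z_0-Z_t}$, so the principal's payoff equals $p_0w_{NI}\,\E[e^{-r_2T}R(Z_T)]$. Accordingly, define the continuation values
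\[
V_t=\E_t\!\int_t^\infty\! e^{-\int_t^s(r_1+\lambda\beta)}(r_1u+k\eta_s)\,ds,\qquad
W_t=\E_t\!\int_t^\infty\! e^{-\int_t^s(r_2+\lambda\beta)}\lambda\beta_sR(Z_s)\,ds .
\]
Let $H_t=W_t-R(Z_t)$ be the principal's gain from waiting.

\begin{lemma}\label{l:ic}
For every strategy profile there are a process $\zeta$ and a continuous local martingale $M$ such that
\begin{equation}\label{e:VW}
dV=[(r_1+\lambda\beta)V-r_1u-k\eta]\,dt-\zeta\,dB,\qquad dW=[r_2W+\lambda\beta H]\,dt+dM .
\end{equation}
Conversely, bounded solutions of \eqref{e:VW} are the continuation values. The profile is an equilibrium if and only if, almost everywhere,
\begin{equation}\label{e:IC}
\eta_t\in\arg\max_{x\in[0,1]}x(k-\zeta_t),\qquad \beta_t\in\arg\min_{x\in[0,1]}xH_t .
\end{equation}
In that case both strategies are optimal from every stopping time on, and $\pi R(Z)^+\le W\le\pi$.
\end{lemma}

\begin{proof}
Martingale representation gives \eqref{e:VW}, and integrating the discounted equations gives the converse. Since $V$ is bounded and $|W|\le(\lambda/r_2)(1+e^{-Z})$, It\^o's formula shows that the gains from deviating to $\eta'$ and to $\beta'$ are, respectively,
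\[
\E^{\eta'}\!\int_0^\infty e^{-\int_0^t(r_1+\lambda\beta)}(\eta'_t-\eta_t)(k-\zeta_t)\,dt,
\qquad
\E\!\int_0^\infty e^{-\int_0^t(r_2+\lambda\beta')}\lambda(\beta_t-\beta'_t)H_t\,dt .
\]
The same formulas hold from any stopping time on, so \eqref{e:IC} is sufficient. All the measures involved are equivalent on finite horizons, so deviating to the pointwise optimizers shows that \eqref{e:IC} is necessary. The lower bound on $W$ comes from $\beta'\equiv0$ and $\beta'\equiv1$, and the upper bound from $R\le1$.
\end{proof}

In every equilibrium, therefore, $\beta=0$ when $Z<0$, and $\beta=1$ when $Z>z_H:=R^{-1}(\pi)$.

\paragraph{The benchmark.} Let $\xi,\xi',\nu,\nu'$ be the positive roots of
\[
\xi^2+\xi=2r_1,\quad \xi'^2-\xi'=2(r_1+\lambda),\quad \nu^2+\nu=2r_2,\quad \nu'^2-\nu'=2(r_2+\lambda),
\]
and set
\[
\vlow=\frac{r_1(u+c)}{r_1+\lambda},\qquad v_R=\vlow+\frac k{\xi'},\qquad v_L=u+c-\frac k\xi .
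\]
We use the following facts from EGMSW (Theorem 1 and Appendix A.1), restated in our variables. The benchmark has $V=v(Z)$, $W=w(Z)$, $\eta=\hat\eta(Z)$ and $\beta=b(Z)=\one\{Z>z^*\}$, with $0<z^*\le z_H$. The functions $v,w$ are bounded, $C^1$ and piecewise $C^2$, and they solve
\begin{align}
(r_1+\lambda b)v&=r_1u+k\hat\eta+\hat\eta^2\cG v, & \hat\eta&=k/\max\{k,-v'\},\label{e:v}\\
r_2w&=\lambda b(R-w)+\hat\eta^2\cG w, & b&=\one\{w<R\}.\label{e:w}
\end{align}
The function $v$ decreases strictly from $u+c$ to $\vlow$, and $v(z^*+\cdot)$ does not depend on $r_2$. The policy $\hat\eta$ is Lipschitz, bounded away from zero, and nonincreasing below $z^*$.

We have $\varrho<1$ if and only if $v_R<v_L$. In that case $\hat\eta<1$ exactly where $v\in(v_R,v_L)$, and $v^*:=v(z^*)$ lies in this interval. If $\varrho\ge1$, then $\hat\eta\equiv1$ and, with $m=k/\varrho$,
\begin{equation}\label{e:sep}
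v(z^*+x)=u+c-\frac m\xi e^{\xi x}\quad(x\le0),\qquad
v(z^*+x)=\vlow+\frac m{\xi'}e^{-\xi'x}\quad(x\ge0).
\end{equation}

We add two consequences. Let $h=w-R$ and $g=\hat\eta^2\cG w=r_2w+\lambda bh$. Since $\cG R=0$, on each side of $z^*$ the function $g$ is a bounded solution of $\hat\eta^2\cG g=(r_2+\lambda b)g$. It therefore equals $g^*:=r_2R(z^*)$ times an expected discount factor at the hitting time of $z^*$. In particular, $g$ is positive and decreases above $z^*$. Moreover, $h=(g-r_2R)/(r_2+\lambda)$ above $z^*$, and $(e^zh')'=2e^z\cG w>0$ everywhere. Hence
\begin{equation}\label{e:g}
0<g\le g^*\le\lambda,\qquad h'(z)\le-(1-\pi)e^{-z}\quad\text{for all }z .
\end{equation}

\subsection{One Markov Player: Toward a Proof of Theorem \ref{t:markov}}

\begin{lemma}\label{l:comp}
Fix an equilibrium and $d\in\mathbb R$. Let $\Delta=v(Z+d)-V$, whose volatility is $\varsigma=\zeta+\eta\,v'(Z+d)$. Then $|\eta-\hat\eta(Z+d)|\le|\varsigma|/k$, and the drift of $\Delta$ is
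\begin{equation}\label{e:drift}
(r_1+\lambda\beta)\Delta-\lambda[\beta-b(Z+d)]\,v(Z+d)+\gamma\varsigma,
\end{equation}
where $|\gamma_t|$ is bounded by a constant that depends only on $(r_1,\lambda,u,c)$. If $\beta=1$ whenever $Z>z^*-d$, then $\Delta\ge0$. If $\beta=0$ whenever $Z<z^*-d$, then $\Delta\le0$.
\end{lemma}

\begin{proof}
Evaluate all benchmark functions at $Z+d$. If $\eta<\hat\eta$, then $\zeta\ge k$ by \eqref{e:IC}, and $|v'|\le k/\hat\eta$. Thus $\varsigma\ge k(1-\eta/\hat\eta)$. If $\eta>\hat\eta$, then $\zeta\le k$ and $|v'|=k/\hat\eta$. Thus $\varsigma\le-k(\eta/\hat\eta-1)$. This proves the first claim.

By \eqref{e:VW} and \eqref{e:v}, the drift of $\Delta$ is
\[
(r_1+\lambda\beta)\Delta-\lambda(\beta-b)v+k(\eta-\hat\eta)+(\eta^2-\hat\eta^2)\cG v .
\]
Since $\cG v$ is bounded, this has the form \eqref{e:drift}.

A Girsanov change of measure removes the term $\gamma\varsigma$. If $\beta\ge b$, then $e^{-\int_0^t(r_1+\lambda\beta)}\Delta_t$ is a bounded supermartingale under the new measure, and it tends to zero uniformly. So $\Delta\ge0$.

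For the last claim, redefine $b(z^*)=1$ and use the right-hand value of $v''(z^*)$. This does not affect It\^o's formula, because $\eta=0$ almost everywhere on any level set of $Z$. Now $\beta\le b$, and the same process is a submartingale.
\end{proof}

\begin{lemma}\label{l:cut}
Suppose that in an equilibrium, for some constant $\hat z$, we have $\beta=0$ when $Z<\hat z$ and $\beta=1$ when $Z>\hat z$. Then the equilibrium is the benchmark.
\end{lemma}

\begin{proof}
Take $d=z^*-\hat z$ in Lemma~\ref{l:comp}. Then $\Delta=0$, so $\varsigma=0$ and $\eta=\hat\eta(Z+d)$. Thus $Z-\hat z$ is a nondegenerate diffusion whose coefficients do not depend on $\hat z$. It hits zero with positive probability and then immediately visits both sides. By \eqref{e:IC} and continuity, $H=0$ at the hitting time. For the process started at $\hat z$, this says
\[
1-e^{-\hat z}=\E[e^{-r_2T}]-e^{-\hat z}\,\E\big[e^{-r_2T-(Z_T-\hat z)}\big].
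\]
Neither expectation depends on $\hat z$, and the first is less than one. So the equation has at most one solution, and $z^*$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:markov}]
Call $z\ge0$ a \emph{stopping level} if, for each $t$, we have $H_\tau\le0$ on $\{\tau<\infty\}$, where $\tau$ is the first visit to $z$ after $t$. The drift of $H$ is $(r_2+\lambda\beta)H+r_2R(Z)$, and $H$ is bounded while $Z\ge0$. So if $z$ is a stopping level, then on $\{Z_t>z\}$,
\[
H_t\le-\E_t\int_t^\tau e^{-\int_t^s(r_2+\lambda\beta)}r_2R(Z_s)\,ds<0 .
\]
Hence $\beta=1$ above every stopping level.

\emph{Part 1.} Write $\beta=\tilde b(Z)$, and let $\hat z=z_H\wedge\inf\{z\ge0:\tilde b(z)>0\}$. Then $\beta=0$ below $\hat z$. If $z\geq0$ and $\tilde b(z)>0$, then $\tilde b>0$ on some interval $(z,z+\delta)$. By \eqref{e:IC} and path continuity, $H\le0$ at all times when $Z$ lies in this interval. Its points are therefore stopping levels. So $\beta=1$ above $\hat z$, and Lemma~\ref{l:cut} applies.

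\emph{Part 2.} By \eqref{e:VW} and \eqref{e:IC}, at every stopping time $\tau$ we have, on $\{\tau<\infty\}$,
\[
W_\tau=\E_\tau\int_0^\infty\lambda e^{-(r_2+\lambda)s}\max\{R(Z_{\tau+s}),W_{\tau+s}\}\,ds .
\]
The right side is a contraction of modulus $\pi$ on $[0,1]$-valued processes. Iterating from zero and using the strong Markov property gives a Borel function $\tilde w$ such that $W_\tau=\tilde w(Z_\tau)$ for every $\tau$. Each $z\ge0$ with $\tilde w(z)\le R(z)$ is then a stopping level. So Lemma~\ref{l:cut} applies with $\hat z=z_H\wedge\inf\{z\ge0:\tilde w(z)\le R(z)\}$.
\end{proof}

\subsection{Impatient Players: Toward a Proof of Theorem \ref{t:unique}}

Fix an equilibrium. Let $[\underline z,\bar z]\subset[0,z_H]$ be the smallest interval containing $z^*$ such that $\beta=0$ below it and $\beta=1$ above it. Let $\epsilon=\bar z-\underline z$. By Lemma~\ref{l:cut}, it suffices to show that $\epsilon=0$.

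Put $N=w(Z)-W=h(Z)-H$. Since $\beta H=\min\{H,0\}$ and $bh=\min\{h,0\}$, we can write $bh-\beta H=\tilde\beta N$, where $\tilde\beta\in[0,1]$ and $\tilde\beta=1$ when $Z>\bar z$. The drift of $N$ is then $(r_2+\lambda\tilde\beta)N-g(1-\eta^2/\hat\eta^2)$. Since $N$ is bounded,
\begin{equation}\label{e:N}
N_t=\E_t\int_t^\infty e^{-\int_t^s(r_2+\lambda\tilde\beta)}\,g(Z_s)\Big(1-\frac{\eta_s^2}{\hat\eta(Z_s)^2}\Big)ds .
\end{equation}
By \eqref{e:IC},
\begin{equation}\label{e:mis}
\beta_t\ne b(Z_t)\quad\Longrightarrow\quad |h(Z_t)|\le|N_t| .
\end{equation}
Let $\Delta$ and $\varsigma$ be as in Lemma~\ref{l:comp}, with $d=z^*-\bar z$. Applying that lemma at both ends of the interval gives
\begin{equation}\label{e:band}
0\le\Delta\le v(Z+d)-v(Z+d+\epsilon).
\end{equation}
Given a constant $\bar\Delta\ge\Delta$, define $\chi=\Delta(2\bar\Delta-\Delta)\in[0,\bar\Delta^2]$. Then
\begin{equation}\label{e:chi}
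\operatorname{drift}(\chi)=2(\bar\Delta-\Delta)\operatorname{drift}(\Delta)-\varsigma^2 .
\end{equation}

\begin{proof}[Proof of Part 1 of Theorem \ref{t:unique}]
Here $\hat\eta\equiv1$ and $|v'|\le m\le k/5$. By \eqref{e:N}, $N\ge0$. Hence $H<0$ above $z^*$, so that $\bar z=z^*$, $d=0$ and $\beta\ge b(Z)$. Write
\[
x=Z-z^*,\qquad q(x)=v(z^*+x)-v(z^*+x+\epsilon),\qquad \Omega=u+c-\vlow .
\]
Then $\Delta\le q(x)\le\bar\Delta:=\min\{m\epsilon,\Omega\}$ and $\int q=\epsilon\Omega$. By \eqref{e:sep}, $\Omega=m/\xi+m/\xi'$. Since $\xi'>\xi+1$,
\begin{equation}\label{e:Om}
\xi\Omega\le2m,\qquad r_1\Omega\le m(\xi+\tfrac12).
\end{equation}

\emph{Step 1: mimicking requires volatility.} Using \eqref{e:v}, $\beta\ge b$, $V\ge\vlow$, the inequality $1-\eta\ge(1-\eta^2)/2$, and \eqref{e:Om},
\begin{align*}
\operatorname{drift}(\Delta)&\le\eta^2(r_1+\lambda b)\Delta+(1-\eta^2)\,[r_1(u+c)-(r_1+\lambda b)V]-k(1-\eta)\\
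&\le\eta^2(r_1+\lambda b)\Delta+(1-\eta^2)\,m\xi .
\end{align*}
If $\eta<1$, then $\varsigma\ge k-m\eta$. Also $(k-m\eta)^2=(k^2-m^2)(1-\eta^2)+(m-k\eta)^2$. So $\varsigma^2\ge24m^2(1-\eta^2)$ in all cases. Since $2\bar\Delta m\xi\le4m^2$, equation \eqref{e:chi} gives
\[
\operatorname{drift}(\chi)\le\lambda b\chi+2r_1\bar\Delta\,\eta^2q(x)-20m^2(1-\eta^2).
\]
Discount at rate $(r_2+\lambda)b$, integrate, and use \eqref{e:N}:
\begin{equation}\label{e:en}
20m^2\,\frac{N_t}{g^*}\le\bar\Delta^2+2r_1\bar\Delta\;\E_t\int_t^\infty e^{-(r_2+\lambda)\int_t^sb}\,\eta_s^2\,q(x_s)\,ds .
\end{equation}

\emph{Step 2: an upper bound on $N$.} Replace $b$ by the smaller $b\eta^2$ in the exponent, and use $\int\eta^2ds$ as the clock. The expectation in \eqref{e:en} is then at most $\int G(x_t,y)q(y)\,dy$. Here $G$ is the Green function of Brownian motion with drift $\frac12$, killed at rate $r_2+\lambda$ on $(0,\infty)$:
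\[
G(x,y)=\frac2{\nu'}\,e^y\,\phi_+(x\wedge y)\,\phi_-(x\vee y).
\]
The function $\phi_+$ is nondecreasing. For $y\le0$ we have $\phi_+(y)=1$ and $\phi_-(y)=1+\nu'(e^{-y}-1)$. For $y\ge0$ we have $\phi_+(y)\le e^{(\nu'-1)y}$ and $\phi_-(y)=e^{-\nu'y}$. Since $\nu'>1$, for $x\ge-\epsilon$ we obtain
\[
G(x,y)\le G(x\vee y,x\vee y)\le\bar G:=2\min\{1,\;\epsilon+1/\nu'\}.
\]
By \eqref{e:Om}, the last term of \eqref{e:en} is at most
\[
m\epsilon\,(2\xi\bar\Delta+\bar\Delta)\,\bar G\le8m^2\epsilon(\epsilon+1/\nu')+2m^2\epsilon^2 .
\]
Therefore
\begin{equation}\label{e:up}
N_t\le g^*\Big(\frac{11}{20}\epsilon^2+\frac{2\epsilon}{5\nu'}\Big)\qquad\text{whenever }Z_t\ge\underline z .
\end{equation}

\emph{Step 3: a lower bound on $h$.} Above $z^*$ we have $g=g^*e^{-\nu'x}$. So $-h'(z^*)\ge\nu'g^*/(r_2+\lambda)\ge2g^*/\nu'$. Below $z^*$ we have $w=R(z^*)e^{\nu x}$. So $h'(z^*)<0$ means $\nu R(z^*)<e^{-z^*}$. This implies $\nu\epsilon\le\nu z^*<1$. It also implies, for $s\ge0$,
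\[
h''(z^*-s)=\nu^2R(z^*)e^{-\nu s}+e^{s-z^*}\ge2g^*e^{-\nu s}\ge2g^*(1-\nu s).
\]
Integrating twice gives $h(\underline z)\ge g^*(\frac23\epsilon^2+2\epsilon/\nu')$.

Suppose that $\epsilon>0$. By minimality of the interval, $\beta>0$ with positive measure at beliefs arbitrarily close to $\underline z$ from above. By \eqref{e:mis}, $h(\underline z)$ is then at most the right side of \eqref{e:up}. This contradicts the lower bound.
\end{proof}

\begin{proof}[Proof of Part 2 of Theorem \ref{t:unique}]
Let $r_2\ge\max\{1,\lambda\}$, and let $C$ denote constants that depend only on $(r_1,\lambda,u,c)$. By \eqref{e:g}, $|h'|\ge(1-\pi)^2\ge\frac14$ on $[0,z_H]$. So \eqref{e:mis} gives $\epsilon\le8\|N\|_\infty$.

By \eqref{e:band} we may take $\bar\Delta=C\epsilon$. Since $\beta\ge b(Z+d)$, equations \eqref{e:drift} and \eqref{e:chi} give
\[
\operatorname{drift}(\chi)\le C\epsilon^2+C\epsilon|\varsigma|-\varsigma^2\le C\epsilon^2-\tfrac12\varsigma^2 .
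\]
Hence $\E_t\int_t^\infty e^{-r_2(s-t)}\varsigma_s^2\,ds\le C\epsilon^2$.

Since $\hat\eta$ is Lipschitz and bounded away from zero, and $|d|\le\epsilon$, Lemma~\ref{l:comp} gives $|1-\eta^2/\hat\eta(Z)^2|\le C(|\varsigma|+\epsilon)$. Now \eqref{e:N}, the bound $g\le\lambda$ and the Cauchy--Schwarz inequality yield $\|N\|_\infty\le C\epsilon/\sqrt{r_2}$. Thus $\epsilon\le8C\epsilon/\sqrt{r_2}$, which forces $\epsilon=0$ for large $r_2$.
\end{proof}

\subsection{Moving Cutoffs: Toward a Proof of Theorem \ref{t:mult}}

\begin{definition}
A \textbf{phase} is a closed interval of values of $z$, possibly unbounded, together with a bounded, $C^1$, piecewise $C^2$ solution $(\tilde v,\tilde w)$ of \eqref{e:v}--\eqref{e:w} on it. We denote the associated policies by $(\tilde\eta,\tilde b)$ and require $\tilde\eta$ to be Lipschitz.
\end{definition}

\begin{lemma}\label{l:paste}
Take a countable family of phases and $\delta>0$. Suppose that each finite endpoint $z$ of each phase is assigned a successor in the family, which contains $[z-\delta,z+\delta]$ and has the same values $\tilde v(z)$ and $\tilde w(z)$. Start in any phase that contains $Z_0$, use its policies, and pass to the successor whenever $Z$ reaches an endpoint. This profile is an equilibrium, and its continuation values are those of the current phase.
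\end{lemma}

\begin{proof}
Solve $dZ=\tilde\eta(Z)\,dY-\frac12\tilde\eta(Z)^2dt$ phase by phase. The coefficients are bounded and Lipschitz, and $Z$ moves by at least $\delta$ between switches. So there is a strong solution, and switches do not accumulate. This defines strategies as functions of the signal, and $Z$ is the Bayesian belief under them.

The processes $\tilde v(Z)$ and $\tilde w(Z)$ are continuous across switches. By It\^o's formula they satisfy \eqref{e:VW} with $\zeta=-\tilde\eta\tilde v'$. We have $\zeta\le k$, with equality when $\tilde\eta<1$, so \eqref{e:IC} holds. Here and below we consider only families whose values are uniformly bounded. Lemma~\ref{l:ic} then applies.
\end{proof}

\paragraph{A change of variable.} Where $\tilde v'<0$, use $V=\tilde v(z)$ as the independent variable, and set
\[
\ell(V)=e^z,\qquad f(V)=e^z\tilde w(z),\qquad K=f-\ell+1,\qquad j=f-\pi(\ell-1).
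\]
Thus $\tilde b=\one\{K<0\}$. Where $-\tilde v'\ge k$ we have $\tilde\eta=-k\ell'/\ell$. There, by \eqref{e:v}, the operator $\frac12\tilde\eta^2(\partial_z^2-\partial_z)$ becomes
\[
\cL_{\tilde b}=\tfrac12k^2\partial_V^2+[(r_1+\lambda\tilde b)V-r_1u]\,\partial_V .
\]
As long as $0<-k\ell'/\ell\le1$, equations \eqref{e:v}--\eqref{e:w} are therefore equivalent to the linear equations
\begin{equation}\label{e:lin}
\cL_{\tilde b}\,\ell=0,\qquad \cL_{\tilde b}\,f=r_2f+\lambda\tilde bK .
\end{equation}
For $\tilde b=1$, the second equation reads $\cL_1j=(r_2+\lambda)j$.

Multiplying $\ell$ by a positive constant translates $z$. So, with $\tilde b$ held fixed, solutions remain solutions when we separately rescale $\ell$ and $f$ (if $\tilde b=0$) or $\ell$ and $j$ (if $\tilde b=1$). This is true whether or not the agent mimics.

\paragraph{The termination branch.} On $(\vlow,v_R]$, let
\[
\ell_1\propto(V-\vlow)^{-1/\xi'},\qquad j_1\propto(V-\vlow)^{(\nu'-1)/\xi'} .
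\]
These functions describe bounded solutions with $\tilde b=1$ and $\tilde\eta=1$. Continue them in a $C^1$ way to $V>v_R$ by \eqref{e:lin} with $\tilde b=1$, and there put $\hat\eta_1=-k\ell_1'/\ell_1$. Given $y>v_R$ and $\Theta>1$, the \emph{termination branch through} $(y,\Theta)$ is the pair $(\ell,j)=(A_1\ell_1,D_1j_1)$ on $(\vlow,y]$, scaled so that $\ell(y)=\Theta$ and $K(y)=0$.

\begin{lemma}\label{l:branch}
For $V\ge v_R$,
\[
0<\hat\eta_1(V)\le e^{-\lambda(V-v_R)^2/k^2},\qquad 0<j_1'/j_1\le\sqrt{2(r_2+\lambda)}/k .
\]
On the termination branch through $(y,\Theta)$ we have $K'>0$. As $\lambda\to\infty$ with the other parameters fixed, $K'(y)=O(\Theta\lambda^{-1/2})$, uniformly in $y$ and $\Theta$.
\end{lemma}

\begin{proof}
We have $\hat\eta_1(v_R)=1$, and \eqref{e:lin} gives
\[
(\log\hat\eta_1)'=\frac{\hat\eta_1}k-\frac2{k^2}\big[k+(r_1+\lambda)(V-\vlow)\big].
\]
This proves the first bound. The ratio $J=j_1'/j_1$ starts at $(\nu'-1)/k$, which lies in the stated range. It satisfies
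\[
\tfrac12k^2(J'+J^2)+[k+(r_1+\lambda)(V-\vlow)]\,J=r_2+\lambda ,
\]
so it cannot leave that range. Finally, $K=j-(1-\pi)(\ell-1)$, where $j$ increases and $\ell$ decreases. At $y$,
\[
K'(y)=(1-\pi)\big[(\Theta-1)J(y)+\Theta\hat\eta_1(y)/k\big]=O(\Theta\lambda^{-1/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Part 1 of Theorem \ref{t:mult}]
The condition $\varrho_\infty<1$ means that $v_L>0$. The number $v_L$ does not depend on $\lambda$, while $v_R$ is of exact order $\lambda^{-1/2}$. So $v_R<v^*<v_L$ for large $\lambda$.

Let $(\ell_0,f_0)$ be the benchmark on $[v^*,u+c)$, continued to smaller $V$ by \eqref{e:lin} with $\tilde b=0$. Normalize $(\ell_1,j_1)$ to agree with the benchmark on $(\vlow,v^*]$. A subscript $*$ denotes a benchmark value at $v^*$. Thus $f_*=\ell_*-1$, $j_*=(1-\pi)f_*$ and $K'_*>0$.

\medskip\noindent\emph{Step 1: the benchmark for large $\lambda$.}
Up to constant factors, $\ell_0$ and $f_0$ do not depend on $\lambda$. Indeed, above $v_L$ they are the powers $1/\xi$ and $(1+\nu)/\xi$ of $u+c-V$, and $\cL_0$ does not involve $\lambda$. The function $-k\ell_0'/\ell_0$ is positive and continuous on $[0,v_L]$, and it equals $\hat\eta_1$ at $v^*$. By Lemma~\ref{l:branch}, $v^*$ is of exact order $\lambda^{-1/2}$, and $f'_*/\ell'_*=1+K'_*/\ell'_*\to1$.

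Let $\cE=(f_0'/f_0)/(\ell_0'/\ell_0)$. In terms of $z\le z^*$, we have $\cE=1+U$ with $U=w'/w$. Here $U=\nu$ for low $z$, and $U'+U^2+U=2r_2/\hat\eta^2$. The right side is nondecreasing in $z$, and hence so is $U$. Therefore
\begin{equation}\label{e:el}
1+\nu\le\cE(V)\le\cE(v^*)=\frac{f'_*}{\ell'_*}\cdot\frac{\ell_*}{f_*}<\frac{\ell_*}{f_*}\qquad\text{for }V\ge v^* .
\end{equation}
It follows that $\ell_*/f_*\to\cE(0)>1$, so $\ell_*$ has a limit in $(1,\infty)$. Thus $\ell_0$ and $f_0$ converge on $[0,v_L]$, together with their derivatives. Put $\kappa=2\lambda v^*/k^2$, which is of exact order $\lambda^{1/2}$, and $\iota=K'_*/\kappa>0$. By Lemma~\ref{l:branch},
\begin{equation}\label{e:small}
\iota\to0,\qquad j'_*\to0,\qquad \iota\,j'_*/j_*\to0 .
\end{equation}

\medskip\noindent\emph{Step 2: phases.}
Fix $\bar V\in(0,v_L)$, to be chosen independently of $\lambda$, and take $\lambda$ large enough that $v^*<\bar V$. For $(A,D)$ near $(1,1)$, let $y$ be the root near $v^*$ of $Df_0(y)=A\ell_0(y)-1$, and let $\Theta=A\ell_0(y)$. Both depend smoothly on $(A,D)$ because $K'_*>0$. Define two phases with cutoff $\log\Theta$.
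\begin{itemize}
\item The \emph{waiting phase} is $(A\ell_0,Df_0)$ on $[y,u+c)$.
\item The \emph{review phase} $(\ell,f)$ is the termination branch through $(y,\Theta)$, continued in a $C^1$ way to $[y,\bar V]$ by \eqref{e:lin} with $\tilde b=0$.
\end{itemize}
These are indeed phases when $(A,D)$ is close to $(1,1)$. On $[v^*,\bar V]$ the benchmark satisfies $0<-k\ell_0'/\ell_0<1$ and $K'>0$, and these strict inequalities persist. Moreover, $f_0$ is convex as a function of $\ell_0$, since $\cG w>0$. So $f_0'/\ell_0'\le f'_*/\ell'_*<1$ above $v^*$, and $K'>0$ throughout the waiting phase. In both phases $K$ therefore has the sign of $V-y$, as required.

Define the smooth map
\[
\Phi(A,D)=\big(\ell(\bar V)/\ell_0(\bar V),\;f(\bar V)/f_0(\bar V)\big),
\]
which fixes $(1,1)$. The waiting phase of $(A,D)$ ends at $y$, where it matches the review phase of $(A,D)$. That phase ends at $\bar V$, where it matches the waiting phase of $\Phi(A,D)$. By Lemma~\ref{l:paste}, every forward orbit of $\Phi$ that stays close to $(1,1)$ defines an equilibrium.

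\medskip\noindent\emph{Step 3: the derivative of $\Phi$.}
Dots denote first-order variations at $(1,1)$. Put $n=\kappa\dot y$. The definitions of $y$, $A_1$ and $D_1$ give
\begin{equation}\label{e:dots}
\dot Df_*=\dot A\ell_*-\iota n,\qquad \dot A_1=\dot A,\qquad \dot D_1=\dot A\ell_*/f_*-\iota n/j_* .
\end{equation}
We use $(\dot A,n)$ as coordinates.

Let $f_1=j_1+\pi(\ell_1-1)$. At $v^*$, \eqref{e:lin} gives $\ell_1''-\ell_0''=-\kappa\ell'_*$ and $f_1''-f_0''=-\kappa f'_*$. The differences $\ell-A\ell_0$ and $f-Df_0$ solve \eqref{e:lin} with $\tilde b=0$ on $[y,\bar V]$, and they vanish at $y$. To first order, their slopes at $y$ are, respectively,
\[
-n\ell'_*\qquad\text{and}\qquad \Xi:=\pi\dot A\ell'_*+\dot D_1j'_*-(\dot D+n)f'_* .
\]
Let $S$ solve $\cL_0S=r_2S$ with $S(v^*)=0$ and $S'(v^*)=|\ell'_*|$. Put
\[
P=\ell_*/\ell_0(\bar V)-1>0,\qquad Q=S(\bar V)/f_0(\bar V)>0 .
\]
The derivative of $\Phi$ sends $(\dot A,\dot D)$ to $\dot A^+=\dot A+Pn$ and $\dot D^+=\dot D+Q\,\Xi/|\ell'_*|$. By \eqref{e:dots},
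\[
\iota n^+=\iota n+\ell_*Pn-f_*Q\,\Xi/|\ell'_*|=:c_1\dot A+c_2n .
\]
The eigenvalues $\Lambda$ of the derivative therefore solve
\begin{equation}\label{e:char}
(\Lambda-1)(\iota\Lambda-c_2)=Pc_1 .
\end{equation}

\medskip\noindent\emph{Step 4: the fixed point is a saddle.}
In this step $\ell_0,f_0,S,\ell_*,f_*,P,Q$ denote limits as $\lambda\to\infty$. By \eqref{e:small} and \eqref{e:dots}, the linear form $\Xi/|\ell'_*|$ converges to $\dot A/f_*+n$. So
\[
c_1\to-Q,\qquad c_2\to\ell_*P-f_*Q=-PQ(1-\omega),\qquad\text{where }\ \omega:=1-\frac{f_*}P+\frac{\ell_*}Q .
\]
To evaluate $\omega$, use the variable $t=\ell_*-\ell_0(V)$. In this variable $\cL_0=\frac12(k\ell_0')^2\partial_t^2$. Let $\varphi=2r_2/(k\ell_0'(0))^2>0$. Since $f_0'(0)=\ell_0'(0)$,
\[
f_0=f_*-t+\tfrac12\varphi f_*t^2+O(t^3),\qquad S=t+\tfrac16\varphi t^3+O(t^4).
\]
At $V=\bar V$ this gives $1/P=\ell_*/t-1$ and $1/Q=f_*/t-1+\frac13\varphi f_*t+O(t^2)$. As $\ell_*-f_*=1$,
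\[
\omega=\tfrac13\varphi\,\ell_*f_*\,t+O(t^2).
\]
Choose $\bar V$ so small that $0<\omega<\frac12$. As $\lambda\to\infty$, one root of \eqref{e:char} tends to $-\omega/(1-\omega)\in(-1,0)$. The other tends to $-\infty$, because the roots sum to $1+c_2/\iota$.

Fix any $\lambda$ large enough that the roots satisfy $\Lambda_2<-1<\Lambda_1<0$. The stable manifold theorem (Katok and Hasselblatt, 1995, Section 6.2) then provides a $C^1$ curve through $(1,1)$, tangent to the $\Lambda_1$-eigenvector, which $\Phi$ maps into itself and contracts toward $(1,1)$. Parametrize it by $\varepsilon=A-1$. By Step 2, each small $\varepsilon$ defines an equilibrium. Along the tangent,
\[
\dot A=1,\qquad n<0,\qquad \dot\Theta=\ell_*+\ell'_*n/\kappa>0 ,
\]
now with values at the fixed $\lambda$; the sign of $n$ follows from $Pn=\Lambda_1-1$. Since $-1<\Lambda_1<0$, successive cutoffs alternate around the benchmark cutoff and converge to it.

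\medskip\noindent\emph{Step 5: payoffs.}
Let $L=e^{Z_0}$. If $L<\Theta$, start in the waiting phase. Then $A\ell_0(V_0)=L$ and $LW_0=Df_0(V_0)$. At $\varepsilon=0$,
\[
\dot V_0=-\ell_0(V_0)/\ell_0'(V_0)>0,\qquad \dot W_0/W_0=\dot D-\cE(V_0)>0 .
\]
The last inequality follows from \eqref{e:el}, because $\dot D>\ell_*/f_*$ by \eqref{e:dots}.

If $L\ge\Theta$, start in the review phase. Then $A_1\ell_1(V_0)=L$ and $LW_0=\pi(L-1)+D_1j_1(V_0)$. Since $\dot A_1$, $\dot D_1$ and $j_1'$ are positive, again $\dot V_0>0$ and $\dot W_0>0$.

If $L=\ell_*$, the two computations apply on the two sides of $\varepsilon=0$. In every case both payoffs are continuous and strictly increasing near $\varepsilon=0$.
\end{proof}

\begin{proof}[Proof of Part 2 of Theorem \ref{t:mult}]
Since $\varrho>\varrho_\infty>1$, the benchmark is given by \eqref{e:sep}. As $\lambda\to\infty$, we have $m\to m_\infty:=\xi(u+c)=k/\varrho_\infty$ and $v(z^*)=O(\lambda^{-1/2})$. Computing $h'(z^*)$ from both sides gives
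\[
\nu R(z^*)-e^{-z^*}=h'(z^*)=-\frac{\nu'g^*+r_2e^{-z^*}}{r_2+\lambda}=O(\lambda^{-1/2}).
\]
So $z^*$ and $g^*$ have positive finite limits. Put $\epsilon=\lambda^{-1/4}$ and $\delta=1-\varrho_\infty^{-2}\in(0,\frac1{10})$.

\medskip\noindent\emph{Step 1: rescaling.} Set
\[
x=\frac{z^*-z}\epsilon,\qquad \mathsf V(x)=\frac{\tilde v(z)}{m_\infty\epsilon},\qquad \mathsf H(x)=\frac{\tilde w(z)-R(z)}{g^*\epsilon^2}.
\]
With $\tilde b=0$, equations \eqref{e:v}--\eqref{e:w} become
\begin{equation}\label{e:sc}
\mathsf V''=O(\epsilon),\qquad \mathsf H''=2\max\{1,\mathsf V'/\varrho_\infty\}^2+O(\epsilon),
\end{equation}
uniformly for bounded $(x,\mathsf V,\mathsf V',\mathsf H,\mathsf H')$. The right sides are locally Lipschitz. The first equation does not involve $\mathsf H$, and the second is linear in $\mathsf H$. So solutions of initial value problems, and of two-point boundary problems for $\mathsf H$, depend continuously on their data. They converge in $C^2$ on bounded intervals to the solutions with $\epsilon=0$. For $x\ge0$, the benchmark converges to $\mathsf V=x$, $\mathsf H=x^2$.

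\medskip\noindent\emph{Step 2: three phases.} Let $\hat z=z^*-\epsilon$, which corresponds to $x=1$. By Lemma~\ref{l:branch}, there is $y=O(\lambda^{-1/2})$ with $\hat\eta_1(y)=\varrho_\infty/10$. We use a parameter $s\in[\frac1{10},\frac12]$.

\emph{Phase I} is the termination branch through $(y,e^{\hat z})$, continued in a $C^1$ way with $\tilde b=0$ up to $x=\frac{21}{20}$. At $x=1$ we have $\mathsf V\to0$, $\mathsf V'=10$, $\mathsf H=0$ and, by Lemma~\ref{l:branch}, $0<\mathsf H'\to0$. For $x\ge1$ the limit is $\mathsf V=10(x-1)$, $\mathsf H=(1-\delta)\mathsf V^2$. At the end of the phase, $(\mathsf V,\mathsf H)\to(\frac12,\frac{1-\delta}4)$.

\emph{Phase II} has $\tilde b=0$. Its function $\mathsf V$ starts at $x=1$ from the same value as in Phase I, with slope $1/s$. The phase ends where this curve meets the benchmark's $\mathsf V$. We set $\mathsf H=0$ at $x=1$, and $\mathsf H$ equal to the benchmark value at the other end. The limit is
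\[
\mathsf V=\frac{x-1}s,\qquad \mathsf H=(1-\delta)\mathsf V^2+\frac{\delta\,\mathsf V}{1-s},\qquad x\in\Big[1,\frac1{1-s}\Big].
\]

\emph{Phase III} has $\tilde b=0$. Its function $\mathsf V$ passes through the endpoint of Phase I with slope zero. The phase extends to the left until this curve meets the benchmark's $\mathsf V$, and to the right until it meets that of Phase II. At each end, $\mathsf H$ takes the value of the phase that is met. In the limit, $\mathsf V=\frac12$ and $\mathsf H''=2$ on $[\frac12,1+\frac s2]$, with boundary values
\[
\frac14\qquad\text{and}\qquad\frac{1-\delta}4+\frac\delta{2(1-s)}\ \ge\ \frac14 .
\]

All these intersections are transversal in the limit. So for large $\lambda$ the construction is well defined and continuous in $s$, and the convergence is uniform in $s$.

The sign of $\mathsf H$ is as required. In Phases I and II, $\mathsf H$ vanishes at $x=1$, has positive slope there, and is convex for $x\ge1$. In Phase III the limiting interval has length at most $\frac34$, so the limit of $\mathsf H$ is at least $\frac14-\frac9{64}>0$.

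\medskip\noindent\emph{Step 3: closing the loop.} It remains to match the values of $\mathsf H$ in Phases III and I at $x=\frac{21}{20}$. Their difference converges, uniformly in $s$, to
\[
\frac{s-0.1}{1+s}\cdot\frac\delta4+\frac{1.1}{1+s}\cdot\frac\delta{2(1-s)}-\frac{1.1\,(s-0.1)}4 .
\]
This is positive at $s=\frac1{10}$, and equals $0.8\,\delta-0.11<0$ at $s=\frac12$. For large $\lambda$ the difference therefore vanishes at some $s$ bounded away from $\frac1{10}$.

With this $s$, Phase I leads to Phase III. Phase III leads to the benchmark or to Phase II. Phase II leads to the benchmark or, at $x=1$, to Phase I. Each switch lands in the interior of the successor.

If $Z_0\ge\hat z$, start in Phase I. Otherwise start in the phase on $(-\infty,\hat z]$ given by
\[
\tilde v=u+c-(u+c-y)e^{\xi(z-\hat z)},\qquad \tilde w=R(\hat z)e^{\nu(z-\hat z)},
\]
which leads to Phase I. This is a phase with $\tilde\eta=1$ and $\tilde b=0$, because $|\tilde v'|\le m_\infty<k$ and $R(z)e^{-\nu z}$ is increasing for $z\le z^*$.

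By Lemma~\ref{l:paste} we have an equilibrium. With positive probability the belief reaches $\hat z$ in Phase I, where the mimicking intensity is $1-\varrho_\infty/10>0$.
\end{proof}

\subsection{Limits: Toward a Proof of Theorem \ref{t:limit}}

\begin{proof}[Proof of Theorem \ref{t:limit}]
With $\psi=1$ we have $r_1\to0$. Since $\limsup r_1/\lambda<u/c$, there is $\gamma>0$ such that eventually $\vlow\le u-2\gamma$. Fix $\delta>0$. All estimates below are uniform over equilibria.

\emph{Step 1: $V\ge u-o(1)$ whenever $Z=-\delta$.} Since $\beta=0$ below zero, Lemma~\ref{l:comp} gives $V\ge v(z^*-\delta)$ at such times. We have $v_L\to u+c/2$ and $v_R\le\vlow+k$, so eventually $v_R<u<v_L$. Fix a small $\epsilon>0$. If $v^*\ge u-\epsilon$, then $v(z^*-\delta)\ge u-\epsilon$.

Otherwise, by \eqref{e:lin}, the benchmark has $-\ell'(V)\propto\exp\{-(V-u)^2/(r_1c^2)\}$ on $[v^*,v_L]$. Hence
\[
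\frac{\ell(v^*)}{\ell(u-\epsilon)}-1\le\frac{\ell(v^*)-\ell(u-\epsilon)}{\ell(u-\epsilon)-\ell(u)}\to0 ,
\]
and again $v(z^*-\delta)\ge u-\epsilon$ eventually.

\emph{Step 2: for some fixed $z_1>0$, eventually $V\le u-\gamma$ whenever $Z=z_1$.} Passing to subsequences, there are two cases.

If $r_2/\lambda$ is bounded away from zero, then $z_H$ is bounded. Since $e^{-Z}$ is a martingale, the belief returns from $z_1$ to $z_H$ with probability at most $e^{z_H-z_1}$. Until it does, $\beta=1$. So $V\le\vlow+(u+c)e^{z_H-z_1}$.

If $r_2/\lambda\to0$, then $\pi\to1$. Measuring $T$ from the current time, $\E[e^{-r_2T}]\ge W\ge\pi R(z_1)$. Therefore
\[
V\le(u+c)\,\E[1-e^{-r_1T}]\le(u+c)\max\{1,r_1/r_2\}\,[1-\pi R(z_1)].
\]
In both cases a large $z_1$ suffices.

\emph{Step 3: $W=o(1)$ whenever $Z=-\delta$.} Restart the clock at such a time, and let $\tau$ be the hitting time of $z_1$. The drift of $Z$ is $\eta^2/2$, so $\E\int_0^\tau\eta^2dt\le2(z_1+\delta)$. By Step 2 and the Cauchy--Schwarz inequality,
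\[
V\le u-\gamma\,\E[e^{-r_1(T\wedge\tau)}]+k\,\E\int_0^\tau e^{-r_1t}\eta_t\,dt
\le u-\gamma\,\E[e^{-r_1T}]+c\sqrt{r_1(z_1+\delta)} .
\]
By Step 1, $\E[e^{-r_1T}]\to0$. Hence $W\le\E[e^{-r_2T}]\le\big(\E[e^{-r_1T}]\big)^{\min\{1,r_2/r_1\}}\to0$.

\emph{Step 4: all priors.} If $Z_0\le-\delta$, no termination occurs before $Z$ reaches $-\delta$, so $W_0=o(1)$.

For $z\ge-\delta$, let $\bar w(z)=\pi R(z+\delta)$. Then $\bar w\ge\pi R^+$, so $r_2\bar w\ge\lambda(R-\bar w)^+$. Also $\bar w(Z)$ is a martingale. Until $Z$ reaches $-\delta$, the drift of $W-\bar w(Z)$ is therefore at least $(r_2+\lambda\tilde\beta)(W-\bar w(Z))$, for some $\tilde\beta\in[0,1]$. Optional stopping and Step 3 give, for $Z_0>-\delta$,
\[
W_0\le\bar w(Z_0)+o(1)\le\pi R(Z_0)^++\delta+o(1).
\]
By Lemma~\ref{l:ic}, $W_0\ge\pi R(Z_0)^+$. The principal's payoff is $p_0w_{NI}W_0$, and $\underline W(p_0)=p_0w_{NI}\,\pi R(Z_0)^+$. Since $\delta$ was arbitrary, the theorem follows.
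\end{proof}

\end{document}
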